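# A short disproof of Lovász's conjecture on systems of circles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lovász conjectured that every connected simple 4-regular planar graph can be drawn as a system of touching and crossing circles. Bekos and Raftopoulou disproved this, and Tan later gave a shorter proof with smaller examples. We give a one-page proof whose only computation is Pythagoras' theorem followed by a comparison of two products of four lengths. It yields counterexamples of every order n ≥ 60, where the previous smallest had order 68.

## 1. Introduction

A *realization* of a 4-regular multigraph G is a drawing of G by finitely many circles in the plane. The vertices are exactly the points where circles touch or cross, and the edges are the arcs into which these points divide the circles. Thus every edge lies on exactly one circle, and every vertex lies on exactly two.

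Lovász [3] conjectured that every connected simple 4-regular planar graph has a realization. We prove the following.

**Theorem.** *For every n ≥ 60 there is a connected simple 4-regular planar graph on n vertices that has no realization. It can be chosen to be 2-connected if n is even, and to have a cut vertex if n is odd.*

This contains the main result of Bekos and Raftopoulou [1, Theorems 3–6]: there are infinitely many counterexamples with a cut vertex, and infinitely many that are 2-connected.

### Previous proofs

Bekos and Raftopoulou [1] attach four gadgets, in an interlacing pattern, to every edge of the octahedron. They classify the realizations of the octahedron, find an edge drawn as less than a semicircle, and reach a contradiction there using three lemmas on tangent circles. Their smallest example has 822 vertices.

The simplest previous proof that I know is due to Tan [4], whose examples have 68 vertices. She places one copy of the pattern on an 8-cycle, which gives a 12-vertex multigraph M. Her proof then has four steps.

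1. Use the uniqueness of the embedding of M and a Möbius transformation to reduce to eight circles tangent to a line.
2. Deform these circles to create four more tangencies, checking that the order of the contact points is preserved.
3. For the deformed configuration, derive a product identity, solve the resulting quadratic equation, and prove by differentiation that its root is monotone. This gives a contradiction.
4. Pass to simple graphs by two lemmas on gadgets, one of them quoted from [1].

### What is new

I keep Tan's multigraph M, with its pattern from [1]. I also keep her observation that its double edges must be circles, and her reduction to circles tangent to a line. There are two changes.

- **One inequality replaces the embedding argument, the deformation, the quadratic equation and the calculus.** Tan's product identity [4, Lemma 2.2(i)] requires the extra tangencies. The corresponding inequality, (2) below, holds in the configuration as given. It determines which circles lie on the same side of the line, and multiplying two instances of it gives the contradiction.
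- **One observation on 2-edge cuts replaces the gadget lemmas.** It treats both families at once. It also allows six-vertex gadgets, which lowers 68 to 60.

The proof occupies Sections 2 and 3 and uses no cited result. For completeness, Section 4 records the two other results of [1], which are independent of the Theorem.

## 2. A multigraph with no realization

Call the four unordered pairs

$$16,\qquad 25,\qquad 38,\qquad 47$$

*links*. To form M, take a cycle v₁v₂…v₈. For each link ij, add a vertex wᵢⱼ and join it by a double edge to each of vᵢ and vⱼ. Then M is 4-regular and 2-connected. It is planar, since 16 and 25 can be drawn on one side of the cycle and 38 and 47 on the other.

```
   ╔══════════w16═══════════╗
   ║    ╔═════w25══════╗    ║
   ║    ║              ║    ║
  v1───v2───v3───v4───v5───v6───v7───v8      (plus the edge v8v1)
             ║    ║              ║    ║
             ║    ╚═════w47══════╝    ║
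             ╚══════════w38═══════════╝
```

**Lemma 1.** *M has no realization.*

*Proof.* Suppose that it has one.

**The circles.** If one of the two circles through wᵢⱼ used an edge to vᵢ and an edge to vⱼ, then so would the other, and two distinct circles would share three points. Hence the double edge at each vᵢ is itself a circle Cᵢ. The remaining edges form the 8-cycle, which must therefore be a single circle C.

Circles meet only at vertices. So Cᵢ touches C at vᵢ, and Cᵢ and Cⱼ touch if ij is a link and are disjoint otherwise.

Apply an inversion centred at an interior point of the edge v₈v₁. Now C is a line containing v₁, …, v₈ in this order, and the Cᵢ are circles tangent to it. The two circles of a link lie on the same side of the line, since they meet at a point off it.

**The inequality.** Let rᵢ be the radius of Cᵢ, and let dᵢⱼ be the distance from vᵢ to vⱼ. Suppose that distinct circles Cᵢ and Cⱼ lie on the same side. Neither is inside the other, since they touch the line at different points. Their centres are therefore at distance at least rᵢ + rⱼ, with equality exactly when the circles touch. By Pythagoras this says $d_{ij}^2+(r_i-r_j)^2\ge (r_i+r_j)^2$, that is,

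$$d_{ij}\ \ge\ 2\sqrt{r_ir_j},\qquad\text{with equality exactly when } ij \text{ is a link.}\tag{1}$$

So if ij and kl are distinct links on the same side, then

$$d_{ij}\,d_{kl}\ =\ 4\sqrt{r_ir_jr_kr_l}\ <\ d_{ik}\,d_{jl}.\tag{2}$$

**The contradiction.** If links ij and kl interlace, say i < k < j < l, then $d_{ik}<d_{ij}$ and $d_{jl}<d_{kl}$. By (2), they lie on opposite sides. Consecutive links in the list 16, 47, 25, 38 interlace, so 16 and 25 lie on one side, and 38 and 47 lie on the other. Applying (2) on each side and multiplying gives

$$d_{16}\,d_{25}\cdot d_{38}\,d_{47}\ <\ d_{12}\,d_{56}\cdot d_{34}\,d_{78}.$$

But the order of the points on the line gives

$$d_{16}>d_{12},\qquad d_{25}>d_{34},\qquad d_{38}>d_{78},\qquad d_{47}>d_{56},$$

a contradiction. ∎

## 3. Simple counterexamples

**Lemma 2.** *Let G and G′ be 4-regular multigraphs. Suppose that G′ arises from G by deleting an edge uv and adding a graph on a set X of new vertices, joined to the rest by exactly two edges, one to u and one to v. If G′ has a realization, then so does G.*

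*Proof.* A circle that enters X must leave it, so both joining edges lie on one circle K. Every other circle has either all or none of its vertices in X. Erase those with all their vertices in X.

Each vertex outside X keeps both its circles. Each vertex in X now lies on no circle except possibly K, so it is no longer a vertex. The arc of K from u through X to v has become a single edge uv, and we have a realization of G. ∎

*Proof of the Theorem.* For k ≥ 3, the antiprism Qₖ is the cycle of length 2k together with all chords between vertices at distance two. It is simple, planar and 4-regular, and Q₃ is the octahedron. Fix an edge pq of the 2k-cycle.

To *insert* Qₖ into an edge uv, delete uv and pq, and add up and qv. This preserves 4-regularity. It also preserves planarity, since Qₖ can be drawn with pq on its outer face.

Choose one edge from each of the eight double edges of M. Insert copies of Q₃ into seven of them, and Qₖ into the last. The result is a simple 4-regular planar graph with

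$$12+7\cdot 6+2k\ =\ 54+2k$$

vertices. It is 2-connected: each inserted graph has a Hamilton path from p to q, so the result has a subdivision of M as a spanning subgraph. This covers n = 60, 62, 64, ….

For n = 61, 63, 65, …, change the last insertion. Instead of adding up and qv, add a new vertex z adjacent to u, v, p and q. The graph is again connected, simple, planar and 4-regular, and z is a cut vertex. Exactly two edges, zu and zv, leave the set V(Qₖ) ∪ {z}.

If any of these graphs had a realization, eight applications of Lemma 2 would give a realization of M, contrary to Lemma 1. ∎

## 4. The companion results

The following two results are also due to Bekos and Raftopoulou [1]. The arguments are essentially theirs, and I claim no novelty for them. As in [1], we use Koebe's circle packing theorem [2], in the following standard form.

> For every connected simple plane graph H there are closed discs with disjoint interiors, one for each vertex, such that two discs touch exactly when their vertices are adjacent. The contact points around each disc occur in the cyclic order of the edges at the corresponding vertex.

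**Proposition A.** *Every simple 3-connected 4-regular planar graph G has a realization by touching circles.*

*Proof.* Embed G in the plane. All degrees are even, so the faces can be properly coloured black and white. Place a node in each black face. Through each vertex of G, draw an edge joining the nodes of its two black corners. This gives a connected plane multigraph H.

A loop or a pair of parallel edges of H would form a simple closed curve meeting G in at most two vertices, each with two edges on either side. Since G is simple, each side would contain a vertex off the curve, contradicting 3-connectivity. So H is simple.

In a circle packing of H, the contact points correspond to the vertices of G, and the circle of each black face passes through the vertices of that face in order. Every edge of G borders exactly one black face, so the packing realizes G. ∎

**Proposition B.** *If c circles realize a connected simple 4-regular graph on n vertices, then*

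$$\tfrac12\left(1+\sqrt{1+4n}\right)\ \le\ c\ \le\ \tfrac23\,n,$$

*and each bound is attained for infinitely many n.*

*Proof.* Two circles share at most two vertices, so n ≤ c(c−1). Each circle contains at least three vertices and each vertex lies on two circles, so 3c ≤ 2n. These are the two bounds.

For equality in the first, take c ≥ 3 great circles on a sphere, no three concurrent, and project stereographically from a point on none of them. The graph is simple because the two common points of any two circles are separated by a third circle. For equality in the second, take a circle packing of any prism graph. Each circle then has exactly three vertices, and two circles share at most one. ∎

## References

[1] M. A. Bekos and C. N. Raftopoulou, On a conjecture of Lovász on circle-representations of simple 4-regular planar graphs, *Journal of Computational Geometry* 6(1) (2015), 1–20. Corrected version: arXiv:1909.01721.

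[2] P. Koebe, Kontaktprobleme der konformen Abbildung, *Ber. Sächs. Akad. Wiss. Leipzig, Math.-Phys. Kl.* 88 (1936), 141–164.

[3] L. Lovász, problem in *Combinatorial Theory and its Applications* (P. Erdős, A. Rényi and V. T. Sós, eds.), North-Holland, 1970, p. 1175.

[4] J. Tan, Small 4-regular planar graphs that are not circle representable, *Australasian Journal of Combinatorics* 76(3) (2020), 428–435. arXiv:1902.01158.

Theorem and lemma numbers in [1] and [4] refer to the arXiv versions.
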